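\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Prescribing local cohomology]{Prescribing the local cohomology of F-injective and cohomologically full rings}
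\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graded Artinian module with a Frobenius action is a local cohomology module of a graded domain, with its natural Frobenius action. We also show that F-injectivity and cohomological fullness say almost nothing about the structure of deficiency modules. Every finitely generated graded module is, up to a shift and a free summand, a deficiency module of an F-injective domain. Over any field, every torsion-free graded module is the quotient of a deficiency module of a cohomologically full domain by a free module of rank one. It follows that the Kodaira-type vanishing theorem for F-pure and Du Bois rings fails for both classes. This settles the two cases of a question that Dao, De Stefani and Ma left open.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $k$. By a \emph{graded ring} we mean a finitely generated commutative $k$-algebra $R$, graded by $\frac1e\N$ for some $e\geq 1$, with $R_0=k$. Its irrelevant ideal is denoted $\m$ or $R_+$, and all homomorphisms preserve degrees. The \emph{deficiency modules} of a finitely generated graded module $M$ are the graded duals $K^i(M)=H^i_\m(M)^\vee$. If $M$ is finite over a graded polynomial ring $S$ of dimension $n$, then $K^i(M)\cong\Ext^{n-i}_S(M,\omega_S)$ by local duality.

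Mild singularities force strong restrictions on these modules. Let $R$ be standard graded. If $R$ is F-pure, or if $k$ has characteristic $0$ and $\Proj R$ is Du Bois, then
\begin{equation}\label{KV}
H^j_\m\big(K^i(R)\big)_{>0}=0\qquad\text{for all } i,j;
\end{equation}
see \cite[Subsection 4.2]{DDM} and \cite{DMV}. For $j\geq2$ this is Kodaira vanishing for the cohomology sheaves of the dualizing complex of $\Proj R$. It gives $\reg K^i(R)\leq i$, the inequality behind the theorems on $h$-vectors in \cite{MT,DMV}. One would like to know how much of this survives for the following two larger classes of rings, which are defined by conditions on local cohomology alone.

\begin{Definition}
A graded ring $R$ of characteristic $p>0$ is \emph{F-injective} if Frobenius acts injectively on every $H^i_\m(R)$. A graded ring $R$ of any characteristic is \emph{cohomologically full} \cite{DDM} if every surjection with nilpotent kernel from an equicharacteristic Noetherian local ring onto $R_\m$ induces surjections on local cohomology.
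\end{Definition}

Dao, De Stefani and Ma asked when \eqref{KV} holds, and observed that no counterexample was known in either class \cite[Question 4.5]{DDM}. They proved the case $j=\dim K^i(R)$ for F-injective rings and the case $j=0$ for cohomologically full rings \cite[Proposition 4.6 and Theorem 4.7]{DDM}. We approach the question through a more basic one: which modules occur at all? In the following summary, $A$ is a standard graded polynomial ring, the ring $R$ comes with a surjection onto $A$, and ``free'' means free over $A$. In (1) and (2) we first enlarge $A$ by variables that act as zero on the given module.

\begin{enumerate}
\item In characteristic $p>0$, every graded Artinian module with a Frobenius action is isomorphic, compatibly with Frobenius, to $H^i_\m(R)$ for some graded domain $R$ and some $i$. See Theorem \ref{Thm_Frobenius}.

\item In characteristic $p>0$, every finitely generated graded module becomes a deficiency module of an F-injective graded domain after a shift and the addition of a free module. See Theorem \ref{Thm_Finj}.

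\item In any characteristic, for every finitely generated torsion-free graded module $M$ there are a cohomologically full graded domain $R$ and an exact sequence
\[
0\to\omega_A\to K^i(R)\to M\to0.
\]
See Theorem \ref{Thm_full}.

\item The vanishing \eqref{KV} fails for standard graded F-injective domains over every field of positive characteristic, and for standard graded cohomologically full domains over every field. In both classes $\reg K^i(R)-i$ is unbounded. See Corollary \ref{Cor_Kodaira}.
\end{enumerate}

The closest earlier realization theorem that we know is that of Evans and Griffith \cite{EG}, who prescribe local cohomology modules of finite length; see also \cite{MNP}. Those constructions control neither the Frobenius action nor the behavior under thickenings. The use of a purely inseparable extension to produce F-injective rings that are not cohomologically full goes back to \cite{EH} and \cite[Example 3.5]{MSS}, and normal examples are given in \cite{DPS}. We borrow this idea in the proof of (2).

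The obstacle to (1) and (2) is that a Frobenius-stable submodule of an algebra, cut out by linear conditions, is rarely a subring. Our main tool, Theorem \ref{Thm_cube}, gets around this. It replaces a cube of finite algebras by a single ring whose local cohomology is that of the total complex of the cube, together with some harmless modules in high cohomological degree. Its proof adapts the Reedy fibrant replacement of homotopy theory.

The results have limits. Our domains are not normal, the examples in (4) are different for the two classes, and in (1) we prescribe only one local cohomology module. We prove nothing about the weak ordinarity conjecture, which is the deepest problem discussed in \cite{DDM}.

Section 2 contains the gluing constructions. We prove (1) and (2) in Section 3 and (3) in Section 4. Section 5 treats Kodaira-type vanishing.

\section{Basic constructions}

This section collects the operations on rings that we use later. They work in every characteristic; in characteristic $0$ the assertions about Frobenius should be ignored.

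A \emph{Frobenius action} on a graded $R$-module $M$ is an additive map $F\colon M\to M$ with $F(rm)=r^pF(m)$ and $F(M_d)\subseteq M_{pd}$. Frobenius actions on the terms of a bounded complex that commute with the differentials induce, through the \v Cech complex, Frobenius actions on its local cohomology. These are compatible with long exact sequences and with restriction of scalars along finite ring maps.

We say that an $R$-module with a Frobenius action is \emph{of polynomial type} if it is zero, or isomorphic to the top local cohomology of a graded polynomial ring that is a finite $R$-algebra. Frobenius is injective on such a module.

\begin{Lemma}\label{Lem_separate}
Let $E'\subseteq E$ be bounded complexes of finitely generated graded $R$-modules with compatible Frobenius actions, and assume $H^i_\m(E')=0$ for $i>h$. Suppose that $E/E'$ lives in cohomological degrees $0,1,2$, and that its terms are direct sums of polynomial rings with their own Frobenius maps. Suppose also that the dimensions of all these polynomial rings exceed $h$ and differ pairwise by at least $4$. Then $H^i_\m(E')\cong H^i_\m(E)$ for $i\leq h$, and $H^i_\m(E)$ is of polynomial type for $i>h$.
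\end{Lemma}

\begin{proof}
The complex $E/E'$ has a finite Frobenius-stable filtration with quotients $Q[-q]$, where $Q$ runs through the polynomial rings and $q\in\{0,1,2\}$. Such a quotient has local cohomology only in degree $\dim Q+q$. These degrees exceed $h$ and differ pairwise by at least $2$. Hence $H^i_\m(E/E')$ is of polynomial type for all $i$ and is zero for $i\leq h$. Now use the long exact sequence of $E'\subseteq E$.
\end{proof}

\subsection{Gluing a cube}
A \emph{cube} $D$ consists of graded rings $D_\sigma$, for $\sigma\subseteq\{1,2,3\}$, and finite homomorphisms $D_\sigma\to D_\tau$, for $\sigma\subseteq\tau$, forming a commutative diagram. Its \emph{total complex} $D^\bullet$ has terms $D^q=\bigoplus_{|\sigma|=q}D_\sigma$ and the usual alternating differentials. It is a complex of finite $D_\emptyset$-modules. In characteristic $p$, the Frobenius maps of the rings $D_\sigma$ act on it.

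\begin{Theorem}\label{Thm_cube}
Let $D$ be a cube and put $h=\dim D_\emptyset+3$. There is a graded ring $R$ with a surjection $R\to D_\emptyset$ such that
\[
H^i_\m(R)\cong H^i_\m(D^\bullet)\quad\text{for } i\leq h,
\]
as graded $R$-modules with Frobenius action, and such that $H^i_\m(R)$ is of polynomial type for $i>h$.
\end{Theorem}

\begin{proof}
For nonempty $\sigma$, in order of decreasing size, we construct polynomial rings $Q_\sigma$, surjections $Q_\sigma\to D_\sigma$ with kernel $I_\sigma$, and finite maps $Q_\sigma\to Q_\tau$ for $\sigma\subseteq\tau$, so that everything commutes.

Let $\sigma$ be a set, possibly empty, such that $Q_\tau$ has been constructed for all $\tau\supsetneq\sigma$. Define
\[
L_\sigma\subseteq D_\sigma\times\prod_{\tau\supsetneq\sigma}Q_\tau
\]
to be the subring of \emph{compatible} families $(d,(q_\tau))$: those for which $q_\tau$ maps to $q_\rho$ whenever $\tau\subseteq\rho$, and $q_\tau$ and $d$ have the same image in $D_\tau$. Its degree zero part is $k$. As part of the induction we require that
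\begin{equation}\label{Reedy}
Q_\tau\to L_\tau \text{ is surjective for every }\tau\text{ already treated.}
\end{equation}

\begin{Claim*}
The map $L_\sigma\to D_\sigma$ is surjective, $L_\sigma$ is a finitely generated $k$-algebra, and every $Q_\tau$ with $\tau\supsetneq\sigma$ is finite over $L_\sigma$.
\end{Claim*}

\begin{proof}[Proof of Claim]
Let $\mathcal V$ be a collection of sets strictly containing $\sigma$ that is closed under passing to larger sets, and let $(d,(q_\tau)_{\tau\in\mathcal V})$ be compatible. Suppose $\rho\supsetneq\sigma$ is maximal among the sets not in $\mathcal V$. The image of $d$ in $D_\rho$, together with the $q_\tau$ for $\tau\supsetneq\rho$, is an element of $L_\rho$. By \eqref{Reedy} it lifts to some $q_\rho\in Q_\rho$. Repeating this, we extend the family to an element of $L_\sigma$.

Taking $\mathcal V$ empty shows that $L_\sigma\to D_\sigma$ is surjective. Taking $d=0$ and $\mathcal V=\{\rho:\rho\supseteq\tau\}$ shows that the image of $L_\sigma\to Q_\tau$ contains $I_\tau$. Therefore
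\[
Q_\tau/(L_\sigma)_+Q_\tau=D_\tau/(D_\sigma)_+D_\tau,
\]
which has finite length. So finitely many homogeneous elements of $(L_\sigma)_+$ generate an ideal of finite colength in $D_\sigma\times\prod Q_\tau$. By the graded Nakayama lemma, this product is a finite module over the $k$-algebra generated by those elements. So is its submodule $L_\sigma$, and the Claim follows.
\end{proof}

If $\sigma\neq\emptyset$, let $Q_\sigma$ be a graded polynomial ring surjecting onto $L_\sigma$, with the maps to $D_\sigma$ and the $Q_\tau$ given by the projections. This completes the inductive step. We may add variables to $Q_\sigma$ that map to zero. Thus we can arrange that the seven numbers $\dim Q_\sigma$ exceed $h$ and differ pairwise by at least $4$. Finally, set $R=L_\emptyset$.

Let $Q^\bullet$ and $I^\bullet$ be the total complexes of the $Q_\sigma$ and the $I_\sigma$ for $\sigma\neq\emptyset$. They live in degrees $1,2,3$. We show that $I^\bullet$ has cohomology only in degree $1$. The kernel of $L_\sigma\to D_\sigma$ is $\varprojlim_{\tau\supsetneq\sigma}I_\tau$, so \eqref{Reedy} gives exact sequences
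\[
0\to J_\sigma\to I_\sigma\to\varprojlim_{\tau\supsetneq\sigma}I_\tau\to0,
\]
which define $J_\sigma$. Choose $k$-linear retractions $I_\tau\to J_\tau$. They define maps $I_\sigma\to\bigoplus_{\tau\supseteq\sigma}J_\tau$, under which the transition maps of the $I_\sigma$ correspond to the projections. By the exact sequences and descending induction on $\sigma$, these maps are isomorphisms. So, as a complex of vector spaces, $I^\bullet$ is the direct sum over $\tau$ of the cochain complex of the simplex $\tau$ with coefficients in $J_\tau$, the vertices being placed in degree $1$. This proves the assertion.

Let $E$ be the mapping cone of $Q^\bullet\to D^\bullet$, so that $E^q=Q^{q+1}\oplus D^q$. The map $Q^\bullet\to D^\bullet$ has kernel $I^\bullet$, and its cokernel is $D_\emptyset$ in degree $0$. Hence $E$ has cohomology only in degree $0$. Up to signs, a cycle in $E^0=Q_{\{1\}}\oplus Q_{\{2\}}\oplus Q_{\{3\}}\oplus D_\emptyset$ is the same as a compatible family. We obtain a quasi-isomorphism $R\to E$ of complexes of finite $R$-modules, and it commutes with Frobenius. It remains to apply Lemma \ref{Lem_separate} to $D^\bullet\subseteq E$, whose quotient is $Q^\bullet[1]$.
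\end{proof}

\subsection{Domains and standard gradings}
The next two lemmas turn any example into a standard graded domain.

\begin{Lemma}\label{Lem_domain}
Let $R$ be a graded ring with $\depth R\geq2$. There are a graded domain $R^\sharp$ and a surjection $R^\sharp\to R$ such that the only possibly nonzero local cohomology modules of $R^\sharp$ are
\[
H^2_\m(R^\sharp)\cong k,\qquad H^{i+1}_\m(R^\sharp)\cong H^i_\m(R)\quad(2\leq i\leq\dim R),
\]
and the top one, which is of polynomial type. The isomorphisms are $R^\sharp$-linear and commute with Frobenius. In particular, if $R$ is F-injective then so is $R^\sharp$.
\end{Lemma}

\begin{proof}
Choose a surjection $(\psi_1,\psi_2)\colon Q\to R\times_kR$ from a graded polynomial ring with $\dim Q\geq\dim R+3$. Let $R^\sharp\subseteq Q$ be the preimage of the diagonal copy of $R$. Then $Q$ is finite over $R^\sharp$, so $R^\sharp$ is finitely generated by the Artin--Tate lemma. The sequence
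\[
0\to R^\sharp\to Q\xrightarrow{\psi_1-\psi_2}R_+\to0
\]
is exact, is $R^\sharp$-linear, and commutes with Frobenius. Since $\depth R\geq2$, we have $H^0_\m(R_+)=0$, $H^1_\m(R_+)=k$, and $H^i_\m(R_+)=H^i_\m(R)$ for $i\geq2$. The long exact sequence gives the result.
\end{proof}

We recall two ascent theorems for a flat local map of local rings essentially of finite type over $k$ whose closed fiber is Cohen--Macaulay. If the source is cohomologically full, then so is the target \cite[Proposition 3.8]{DDM}. If the source is F-injective and the closed fiber is geometrically F-injective, then the target is F-injective \cite[Theorem A]{DM}.

\begin{Lemma}\label{Lem_standard}
Let $R\neq k$ be an $\N$-graded domain. There are a standard graded domain $R'$ and an integer $e\geq2$ such that, for all $i,j,t$,
\[
H^j_\m(K^i(R))_t\neq0\quad\Longrightarrow\quad H^{j+e}_\m(K^{i+e}(R'))_t\neq0 .
\]
If $R$ is F-injective, or cohomologically full, then so is $R'$.
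\end{Lemma}

\begin{proof}
Write $R$ as a quotient of $S=k[z_1,\dots,z_\nu]$, where $z_l$ has degree $e_l$ and nonzero image in $R$. Put $e=\sum(e_l-1)$. After adding a redundant generator, we may assume $e\geq2$. Let $S'$ be the standard graded polynomial ring on variables $u_{l,1},\dots,u_{l,e_l}$ for $1\leq l\leq\nu$, and map $z_l$ to $u_{l,1}\cdots u_{l,e_l}$. These monomials form a regular sequence, so $S'$ is free over $S$. Set $R'=R\otimes_SS'$.

The ring $R'$ embeds in $\operatorname{Frac}(R)\otimes_SS'$, which is a Laurent polynomial ring over $\operatorname{Frac}(R)$. So $R'$ is a domain. The closed fiber of $R\to R'$ is a Stanley--Reisner complete intersection, and both ascent theorems apply.

We have $\dim S'=\dim S+e$, and $\omega_{S'}\cong\omega_S\otimes_SS'$ because both are free on a generator of degree $\sum e_l$. Hence $K^{i+e}(M\otimes_SS')\cong K^i(M)\otimes_SS'$ for every finitely generated graded $S$-module $M$. Applying this twice gives
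\[
K^{j+e}(K^{i+e}(R'))\cong K^j(K^i(R))\otimes_SS'.
\]
If $K^j(K^i(R))$ is nonzero in degree $-t$, then so is this module.
\end{proof}

\section{Frobenius actions and F-injective rings}

In this section $k$ has characteristic $p>0$. Let $K$ be a finitely generated $\Z$-graded module over the standard graded ring $k[x_1,\dots,x_m]$. For $n\geq m$ we regard $K$ as a module over $k[x_1,\dots,x_n]$ on which $x_{m+1},\dots,x_n$ act as zero. Its minimal free resolution $P_\bullet$ is then the tensor product of the original resolution and a Koszul complex. Consequently,
\begin{equation}\label{window}
\text{$P_0,P_1,P_2$ are generated in an interval of degrees $[\alpha,\beta]$ that is independent of $n$.}
\end{equation}

\subsection{Arbitrary Frobenius actions}
A free module with a Frobenius action is the module of primitive elements in its restricted enveloping algebra. Being primitive is a linear relation among three ring homomorphisms, and so it can be encoded in a cube.

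\begin{Theorem}\label{Thm_Frobenius}
Let $M$ be a $\Z$-graded Artinian $k[x_1,\dots,x_m]$-module with a Frobenius action. For every $n\gg0$ there are a graded domain $R$, a surjection $R\to A=k[x_1,\dots,x_n]$, and an isomorphism of graded $R$-modules
\[
H^{n+3}_\m(R)\cong M
\]
that commutes with Frobenius.
\end{Theorem}

\begin{proof}
Let $P_1\to P_0$ be a minimal presentation of $M^\vee$ over $A$, and put $N_j=\Hom_A(P_j,\omega_A)$. By \eqref{window}, the free modules $N_0$ and $N_1$ are generated in positive degrees once $n>\beta$. Local duality gives an exact sequence
\begin{equation}\label{copres}
0\to M\to H^n_\m(N_0)\to H^n_\m(N_1),
\end{equation}
whose last two terms are injective graded modules.

A Frobenius action on $M$ is the same as a degree preserving linear map $F^*M\to M$, where $F^*$ denotes base change along the Frobenius map of $A$. The functor $F^*$ is exact. So the action extends from $M$ to $H^n_\m(N_0)$, and then from $H^n_\m(N_0)/M$ to $H^n_\m(N_1)$. On finitely generated graded free modules, the functor $H^n_\m$ is fully faithful and commutes with $F^*$. Thus these actions come from Frobenius actions on $N_0$ and $N_1$ that commute with the map $N_0\to N_1$.

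Define
\[
B_j=\Sym_A(N_j)/(v^p-F(v):v\in N_j).
\]
It is enough to impose the relations for a basis $v_1,\dots,v_r$ of $N_j$. So $B_j$ is a graded ring, free over $A$ on the monomials $v^a$ with $0\leq a_l<p$. Its Frobenius map restricts to the given action on $N_j\subseteq B_j$. Let $\epsilon\colon B_j\to A$ be the augmentation that kills $N_j$, and let $\overline B_j$ be its kernel. The map $N_0\to N_1$ induces a homomorphism $\pi\colon B_0\to B_1$. We also have homomorphisms $\iota_1,\iota_2,\Delta\colon B_0\to B_0\otimes_AB_0$ that send $v\in N_0$ to $v\otimes1$, to $1\otimes v$, and to their sum.

The linear map $\delta=\Delta-\iota_1-\iota_2$ on $\overline B_0$ is given by
\[
\delta(v^a)=\sum_{\substack{0\leq b\leq a\\ b\neq0,a}}\binom ab\, v^b\otimes v^{a-b}.
\]
All these binomial coefficients are nonzero modulo $p$, and different exponents $a$ involve different basis elements. Hence $\delta$ kills $N_0$ and is split injective on the span of the remaining monomials. In particular, the kernel of $H^n_\m(\delta)$ is $H^n_\m(N_0)$.

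Let $C$ be the fiber product over $A$ of the four augmented algebras $B_0\otimes_AB_0$, $B_0$, $B_0$, $B_1$. Its augmentation ideal $\overline C$ is the direct sum of theirs. Form the cube with $D_\sigma=A$ for $|\sigma|\leq1$, with $D_\sigma=B_0$ for $|\sigma|=2$, and with $D_{\{1,2,3\}}=C$, where the three maps $B_0\to C$ are
\[
(\Delta,\mathrm{id},\mathrm{id},\pi),\qquad(\iota_1,\mathrm{id},\epsilon,\epsilon),\qquad(\iota_2,\epsilon,\mathrm{id},\epsilon).
\]
This is a cube of augmented $A$-algebras. Its total complex is therefore the direct sum, compatibly with Frobenius, of an acyclic complex of copies of $A$ and the complex $\overline B_0^{\,3}\to\overline C$ in degrees $2$ and $3$. After changing signs, the differential of the latter is the sum of the three maps.

Both terms are free over $A$. So $H^i_\m(D^\bullet)=0$ for $i<n+2$, and $H^{n+2}_\m(D^\bullet)$ is the kernel of $H^n_\m(\overline B_0)^3\to H^n_\m(\overline C)$. The second and third components show that an element of this kernel has the form $(b,-b,-b)$. The first component then says that $b\in H^n_\m(N_0)$, and by \eqref{copres} the fourth says that $b\in M$. Thus $H^{n+2}_\m(D^\bullet)\cong M$, compatibly with Frobenius. Now apply Theorem \ref{Thm_cube} and then Lemma \ref{Lem_domain}.
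\end{proof}

\subsection{F-injective rings}
The ring just constructed need not be F-injective when Frobenius is injective on $M$, since we have no control of $H^{n+4}_\m(R)$. To control all the local cohomology modules at once, we use a derivation in place of a coproduct.

Fix $n\geq2$ and put
\[
A'=k[x_1,\dots,x_{n+1}]\subseteq B'=k[y_1,\dots,y_{n+1}],\qquad A=k[x_1,\dots,x_n]\subseteq B=k[y_1,\dots,y_n],
\]
where $x_i=y_i^p$ and $\deg y_i=1/p$. We view $A$ as $A'/(x_{n+1})$. For $s\geq1$, let
\[
Z_s=(B/A)^s\oplus(B'/A')^s.
\]

\begin{Proposition}\label{Prop_Finj}
Let $N$ be a finitely generated graded $A'$-module, generated in positive degrees. Suppose that there is an $A'$-linear map $\varphi\colon N\to Z_s$ such that $H^i_\m(\varphi)$ is injective for every $i$. Then there are an F-injective graded domain $R$ and a surjection $R\to A'$ with
\[
K^{n+3}(R)\cong K^n(N)\oplus\omega_A^s .
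\]
\end{Proposition}

\begin{proof}
Let $\widetilde B\subseteq B^s\times (B')^s$ be the ring of tuples whose entries have the same constant term. Define $\widetilde A\subseteq A^s\times(A')^s$ in the same way. Both are finite $A'$-algebras. The ring $\widetilde B$ is a Stanley--Reisner ring, so it is F-pure and hence F-injective.

Let $\Omega=\Omega_{B/k}^{\oplus s}\oplus\Omega_{B'/k}^{\oplus s}$, and let $d\colon\widetilde B\to\Omega$ be the componentwise differential. This is an $A'$-linear derivation. The forms $y^b\,dy_i$ with $0\leq b_l<p$ are an $A$-basis of $\Omega_{B/k}$. The forms $d(y^a)$ with $a\neq0$ and $0\leq a_l<p$ are linearly independent $k$-linear combinations of this basis, so they are part of another homogeneous basis. The same holds for $B'$ over $A'$. We may therefore identify the image of $d$ with $Z_s$. We obtain a split exact sequence and a decomposition of graded $A'$-modules
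\begin{equation}\label{split}
0\to\widetilde A\to\widetilde B\xrightarrow{d}Z_s\to0,\qquad\Omega=Z_s\oplus Y .
\end{equation}

Write $\ltimes$ for a trivial square-zero extension, and let $C=\widetilde B\ltimes\Omega$. Consider the following three homomorphisms of finite $A'$-algebras:
\begin{align*}
\widetilde B&\to C, & b&\mapsto(b,db),\\
\widetilde B&\to C, & b&\mapsto(b,0),\\
A'\ltimes(N\oplus Y)&\to C, & (a,v,z)&\mapsto(a,\varphi(v)+z).
\end{align*}
Their sum is surjective by \eqref{split}. Its kernel $T$ consists of the elements $(b_1,b_2,(a,v,z))$ with
\[
b_1+b_2+a=0,\qquad db_1+\varphi(v)=0,\qquad z=0.
\]
Eliminating $b_2$, we find that $T\cong A'\oplus T'$ as modules with Frobenius action, where
\[
T'=\{(b,v)\in\widetilde B\oplus N: db+\varphi(v)=0\},\qquad F(b,v)=(b^p,0).
\]

The sequence $0\to\widetilde A\to T'\to N\to0$ is the pullback along $-\varphi$ of the sequence in \eqref{split}. So it splits as a sequence of $A'$-modules, and for every $i$ we have a commutative diagram with exact rows
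\[
\begin{array}{ccccccccc}
0&\to&H^i_\m(\widetilde A)&\to&H^i_\m(T')&\to&H^i_\m(N)&\to&0\\[2pt]
&&\|&&\downarrow&&\downarrow\\[2pt]
0&\to&H^i_\m(\widetilde A)&\to&H^i_\m(\widetilde B)&\to&H^i_\m(Z_s)&\to&0.
\end{array}
\]
The right vertical map is injective by hypothesis, and hence so is the middle one. The middle map commutes with Frobenius, and $\widetilde B$ is F-injective. Therefore Frobenius is injective on $H^i_\m(T)$ for all $i$. Moreover $T\cong A'\oplus\widetilde A\oplus N$ as a module. Since $\widetilde A$ has finite colength in $A^s\times(A')^s$ and $n\geq2$, this gives
\[
K^n(T)\cong\omega_A^s\oplus K^n(N).
\]

We now complete the three homomorphisms to a cube. Place $C$ at $\{1,2,3\}$ and the three sources at the sets of size two. Let $\underline w_1,\underline w_2,\underline w_3$ be blocks of $4$, $8$ and $12$ new variables of degree one. Put
\[
D_{\{j\}}=A'[\underline w_j],\qquad D_\emptyset=A'[\underline w_1,\underline w_2,\underline w_3].
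\]
The maps out of these rings are the $A'$-algebra maps that fix the new variables present in the target and kill the others.

The subcomplex $D^{\geq2}\subseteq D^\bullet$ is quasi-isomorphic to $T[-2]$, and Lemma \ref{Lem_separate} applies to it with $h=n+3$. Thus $H^i_\m(D^\bullet)\cong H^{i-2}_\m(T)$ for $i\leq n+3$, and the remaining modules $H^i_\m(D^\bullet)$ are of polynomial type. Theorem \ref{Thm_cube} now yields an F-injective ring of depth at least $2$ that surjects onto $A'$ and has $K^n(T)$ as its $(n+2)$-nd deficiency module. We finish by applying Lemma \ref{Lem_domain}.
\end{proof}

A suitable module $N$ is provided by the transpose of Auslander and Bridger \cite{AB}.

\begin{Theorem}\label{Thm_Finj}
Let $K$ be a finitely generated $\Z$-graded $k[x_1,\dots,x_m]$-module, and let $\alpha,\beta$ be as in \eqref{window}. For every $n\geq\max\{m+1,\,2(\beta-\alpha)+4\}$ there are an F-injective graded domain $R$, a surjection $R\to A=k[x_1,\dots,x_n]$, and an integer $s$ such that
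\[
K^{n+3}(R)\cong K(\beta+1-n)\oplus\omega_A^s
\]
as graded $R$-modules.
\end{Theorem}

\begin{proof}
Put $c=\beta-\alpha$ and replace $K$ by $K(\beta+1-n)$. Let
\[
P_2\to P_1\xrightarrow{\partial}P_0\to K\to0
\]
be the beginning of its minimal free resolution over $A'$. The generators of $P_0,P_1,P_2$ now have degrees in $[n-1-c,\,n-1]$.

Write $(-)^\dagger=\Hom_{A'}(-,\omega_{A'})$ and set $N=\coker\partial^\dagger$. The modules $P_0^\dagger,P_1^\dagger,P_2^\dagger$ are generated in degrees in $[2,c+2]$. In particular $N$ is generated in positive degrees. Since $K$ is a torsion $A'$-module, $\partial^\dagger$ is injective, and so $N$ has projective dimension at most one. Its only possibly nonzero deficiency modules are
\[
K^n(N)=\coker\partial=K,\qquad K^{n+1}(N)=\ker\partial .
\]

The map $P_1^\dagger\to P_2^\dagger$ induces $\varphi'\colon N\to P_2^\dagger$. On $K^{n+1}$ it gives the surjection $P_2\to\ker\partial$. Hence $H^{n+1}_\m(\varphi')$ is injective.

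Since $x_{n+1}K=0$, there is a map $\eta\colon P_0(-1)\to P_1$ with $\partial\eta=x_{n+1}$. Then $\eta^\dagger\partial^\dagger=x_{n+1}$, so we have a map of free resolutions
\[
\begin{array}{ccccccccc}
0&\to&P_0^\dagger&\xrightarrow{\ \partial^\dagger\ }&P_1^\dagger&\to&N&\to&0\\[2pt]
&&\|&&\downarrow\rlap{$\scriptstyle\eta^\dagger$}&&\downarrow\rlap{$\scriptstyle\varphi''$}\\[2pt]
0&\to&P_0^\dagger&\xrightarrow{x_{n+1}}&P_0^\dagger(1)&\to&G&\to&0.
\end{array}
\]
Here $G$ is a free $A$-module generated in degrees in $[1,c+1]$. On $K^n$, the map $\varphi''$ induces the natural surjection $P_0/x_{n+1}P_0\to K$. Hence $H^n_\m(\varphi'')$ is injective.

Let $t$ be an integer with $1\leq t\leq c+2$. As $n\geq2(c+2)$, we have $pt\leq(p-1)n$. So there is a monomial in $y_1,\dots,y_n$ of degree $t$ all of whose exponents are less than $p$. It follows that $A(-t)$ is a direct summand of $B/A$, and that $A'(-t)$ is a direct summand of $B'/A'$. Therefore $G\oplus P_2^\dagger$ is a direct summand of $Z_s$ for large $s$. The resulting map $(\varphi'',\varphi')\colon N\to Z_s$ is injective on all local cohomology modules, and Proposition \ref{Prop_Finj} applies.
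\end{proof}

\section{Cohomologically full rings}

We return to an arbitrary field $k$. We need the following facts from \cite{DDM}.

\begin{enumerate}
\item[(a)] In characteristic $p>0$, a graded ring $R$ is cohomologically full if and only if every $H^i_\m(R)$ is generated, as an $R$-module, by the image of Frobenius \cite[Corollary 2.2]{DDM}. This is the F-fullness of Ma and Quy \cite{MQ}. The top local cohomology module of any ring has this property.
\item[(b)] In characteristic $0$, spread $R$ out over a finitely generated $\Z$-subalgebra $\Lambda\subseteq k$. If the reductions of $R$ at a dense set of maximal ideals of $\Lambda$ are cohomologically full, then so is $R$ \cite[Proposition 3.19]{DDM}. This is stated there over $\mathbb C$, in a setting that allows any field of characteristic $0$.
\end{enumerate}

The idea is to make a local cohomology module of $R$ a quotient of the top local cohomology of a nonreduced ring. Property (a) passes to such a quotient, and we have a free choice of the nilpotent part that we divide out.

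\begin{Theorem}\label{Thm_full}
Let $A=k[x_1,\dots,x_n]$ be standard graded, with $n\geq1$, and let $M$ be a finitely generated torsion-free $\Z$-graded $A$-module. There are a cohomologically full $\N$-graded domain $R$, a surjection $R\to A$, and an exact sequence of graded $R$-modules
\[
0\to\omega_A\to K^{n+2}(R)\to M\to0 .
\]
\end{Theorem}

\begin{proof}
Embed $M$ in a graded free module $P_0$. After composing with the inclusion $P_0\to P_0(r)$ given by $x_1^r$, for $r\gg0$, we may assume that $G=\Hom_A(P_0,\omega_A)$ is generated in positive degrees. Put $K=P_0/M$, and extend $P_0\to K$ to a finite graded free resolution $P_\bullet$ over $A$.

Let $A'=A[w_1,w_2]$, where both new variables have degree $\gamma\gg0$, and write $(-)^\dagger=\Hom_{A'}(-,\omega_{A'})$. Let $V_\bullet$ be the tensor product over $A$ of $P_\bullet$ and the Koszul complex of $w_1,w_2$ on $A'$. It is a free resolution of $K$ over $A'$. Set
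\[
N=\coker(V_1^\dagger\to V_2^\dagger).
\]
Since $w_1,w_2$ kill $K$, the sequence $0\to V_0^\dagger\to V_1^\dagger\to V_2^\dagger\to N\to0$ is exact. Dualizing it again shows that
\[
K^n(N)=K,\qquad K^i(N)=0\quad\text{for } i\neq n,\,n+2 .
\]
We have $V_2=A'\otimes_A\big(P_2\oplus P_1(-\gamma)^2\oplus P_0(-2\gamma)\big)$ and $\omega_{A'}=A'(-n-2\gamma)$. So the generators of $V_2^\dagger$ coming from $P_0$ have the same degrees as those of $G$, and the others have positive degree because $\gamma\gg0$. Thus $N$ is generated in positive degrees.

The tensor product of $P_0$ with the Koszul complex is a termwise split subcomplex of $V_\bullet$ that resolves $P_0$. Its dual resolves $G$. Restriction to this subcomplex gives a surjection $N\to G$, which induces the given surjection $P_0\to K$ on $K^n$. We obtain a surjection of graded rings
\[
U=A'\ltimes N\longrightarrow W=A\ltimes G .
\]
The ring $W$ is Cohen--Macaulay of dimension $n$. The ring $U$ has local cohomology only in degrees $n$ and $n+2=\dim U$. The map $H^n_\m(U)=H^n_\m(N)\to H^n_\m(W)$ is injective.

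Choose a surjection $Q\to W$ from a polynomial ring of dimension at least $n+3$, and let $T=U\times_WQ$. From the exact sequence $0\to T\to U\oplus Q\to W\to0$ we see that the only possibly nonzero local cohomology modules of $T$ are
\[
H^{n+1}_\m(T)\cong H^n_\m(W)/H^n_\m(U),\qquad H^{n+2}_\m(T)\cong H^{n+2}_\m(U),\qquad H^{\dim Q}_\m(T)\cong H^{\dim Q}_\m(Q).
\]
In particular $\depth T\geq2$. Let $R=T^\sharp$ be the domain given by Lemma \ref{Lem_domain}; all the polynomial rings used can be taken $\N$-graded.

The sequence $0\to G\to W\to A\to0$ dualizes to $0\to\omega_A\to K^n(W)\to P_0\to0$. The module $K^{n+2}(R)\cong K^{n+1}(T)$ is the kernel of the composite $K^n(W)\to P_0\to K$, that is, the preimage of $M$ in $K^n(W)$. This gives the required exact sequence.

It remains to prove that $R$ is cohomologically full. Suppose first that $k$ has characteristic $p$. Each nonzero $H^i_\m(R)$ is a quotient, compatibly with Frobenius, of the top local cohomology module of one of the rings $k$, $W$, $U$, $Q$, $R$. Each of these rings is a quotient of $R$. So (a) applies.

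Now suppose that $k$ has characteristic $0$. The ring $R$ is determined by the complex $P_\bullet$, the integer $\gamma$, and the two chosen surjections from polynomial rings onto $W$ and $T\times_kT$. These data are defined over a finitely generated $\Z$-subalgebra $\Lambda\subseteq k$. By generic freeness, we may invert a nonzero element of $\Lambda$ so that the two maps are surjective, $P_\bullet$ is acyclic, and the models of $K$ and $N$ are free over $\Lambda$. The models of $T$ and $R$ are then kernels of surjections of flat $\Lambda$-modules, so their formation commutes with base change. Hence the reduction of $R$ at any maximal ideal of $\Lambda$ is the ring obtained by the same construction over the residue field. It is cohomologically full by the previous paragraph, and (b) finishes the proof.
\end{proof}

\section{Applications: Kodaira-type vanishing and regularity}

We now answer \cite[Question 4.5]{DDM} for both classes of rings. The local cohomology of $\omega_A$ vanishes in positive degrees. So the copies of $\omega_A$ in Theorems \ref{Thm_Finj} and \ref{Thm_full} do not affect \eqref{KV}.

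\begin{Example}\label{Ex_full}
In Theorem \ref{Thm_full} we have $H^j_\m(K^{n+2}(R))_t\cong H^j_\m(M)_t$ for all $j$ and all $t>0$. Fix $t>0$ and $1\leq j\leq n$, and let $M$ be the $j$-th syzygy of $k(-t)$ over $A$. Then $H^j_\m(M)_t\neq0$. So, for $\N$-graded cohomologically full domains, \eqref{KV} can fail for any $j$ with $1\leq j\leq\dim K^i(R)$.
\end{Example}

\begin{Example}\label{Ex_Finj}
In Theorem \ref{Thm_Finj} take $K=k$, with $m=0$, $\alpha=0$ and $\beta=2$. For every $n\geq8$ we obtain an F-injective domain $R$ with
\[
K^{n+3}(R)\cong k(3-n)\oplus\omega_A^s.
\]
All the rings in the construction can be taken $\frac1p\N$-graded. After multiplying degrees by $p$, the ring $R$ is $\N$-graded and $H^0_\m(K^{n+3}(R))_{p(n-3)}\neq0$.
\end{Example}

\begin{Corollary}\label{Cor_Kodaira}
Let $k$ be a field and let $b$ be an integer. There are a standard graded cohomologically full domain $R$ over $k$, and integers $i$, $j\geq2$ and $t>0$, such that
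\[
H^j_\m(K^i(R))_t\neq0\qquad\text{and}\qquad\reg K^i(R)>i+b.
\]
If $k$ has positive characteristic, there is also a standard graded F-injective domain with these properties. In either case the variety $X=\Proj R$ satisfies
\[
H^{j-1}\big(X,\mathcal H^{1-i}(\omega_X^\bullet)\otimes\mathcal O_X(t)\big)\neq0 .
\]
\end{Corollary}

\begin{proof}
Apply Lemma \ref{Lem_standard} to Example \ref{Ex_full} with $n=j=1$, or to Example \ref{Ex_Finj}. The lemma raises $i$ and $j$ by the same integer $e\geq2$ and does not change $t$. We have $\reg K^i(R)-i\geq t+j-i$. The right side is $t-2$ in the first case and $p(n-3)-n-3$ in the second, and both are unbounded. For the last assertion, the sheaf associated to $K^i(R)$ is $\mathcal H^{1-i}(\omega_X^\bullet)$, and $H^j_\m$ computes its cohomology in degree $j-1$ because $j\geq2$.
\end{proof}

The pinching in Lemma \ref{Lem_domain} destroys normality, and our two constructions use different mechanisms. This leaves the following problem.

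\begin{Question}
Does \eqref{KV} hold for standard graded rings that are both F-injective and cohomologically full? Does it hold for normal domains with either property?
\end{Question}

\begin{thebibliography}{DDM}

\bibitem[AB]{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem[DDM]{DDM} H. Dao, A. De Stefani and L. Ma, \emph{Cohomologically full rings}, arXiv:1806.00536.

\bibitem[DMV]{DMV} H. Dao, L. Ma and M. Varbaro, \emph{Regularity, singularities and $h$-vector of graded algebras}, arXiv:1901.01116.

\bibitem[DM]{DM} R. Datta and T. Murayama, \emph{Permanence properties of F-injectivity}, Math. Res. Lett. \textbf{31} (2024).

\bibitem[DPS]{DPS} A. De Stefani, T. Polstra and A. Simpson, \emph{F-injectivity does not imply F-fullness in normal domains}, preprint, 2024.

\bibitem[EH]{EH} F. Enescu and M. Hochster, \emph{The Frobenius structure of local cohomology}, Algebra Number Theory \textbf{2} (2008), 721--754.

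\bibitem[EG]{EG} E. G. Evans and P. Griffith, \emph{Local cohomology modules for normal domains}, J. London Math. Soc. (2) \textbf{19} (1979), 277--284.

\bibitem[MQ]{MQ} L. Ma and P. H. Quy, \emph{Frobenius actions on local cohomology modules and deformation}, Nagoya Math. J. \textbf{232} (2018), 55--75.

\bibitem[MSS]{MSS} L. Ma, K. Schwede and K. Shimomoto, \emph{Local cohomology of Du Bois singularities and applications to deformations in families}, Compos. Math. \textbf{153} (2017), 2147--2170.

\bibitem[MNP]{MNP} J. Migliore, U. Nagel and C. Peterson, \emph{Constructing schemes with prescribed cohomology in arbitrary codimension}, J. Pure Appl. Algebra \textbf{152} (2000), 245--251.

\bibitem[MT]{MT} S. Murai and N. Terai, \emph{$h$-vectors of simplicial complexes with Serre's conditions}, Math. Res. Lett. \textbf{16} (2009), 1015--1028.

\end{thebibliography}

\end{document}
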